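# Exact Phase Diagram of a Long-Range Classical Fluid in a Quenched Random Potential

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine rigorously the phase diagram of a three-dimensional fluid in a Gaussian random potential, in the limit of point-like pinning and long-range interactions. The pair potential is non-random and translation invariant. We prove that first-order crystallization gives way to a continuous liquid-to-glass transition above a sharp disorder threshold. The continuous glass line is obtained in closed form. It is re-entrant, and it joins a discontinuous line at an explicit tricritical point. At strong disorder the glass has full, rather than one-step, replica symmetry breaking.

&nbsp;

Vortices in superconductors, electron solids and colloids on rough substrates are all assemblies of interacting particles in a frozen random environment. In vortex matter [1], melting is first-order when pinning is weak, while a continuous transition is seen when it is strong. Thalmann, Dasgupta and Feinberg (TDF) [2] proposed that this behavior is generic for three-dimensional (3d) fluids. For hard spheres in a Gaussian potential, they combined the hypernetted chain closure, a one-step replica symmetry breaking (RSB) ansatz [3] and a truncated density functional [4]. They found a re-entrant glass line, which turns continuous at a tricritical point T and meets the freezing line at a critical endpoint C.

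Numerical minimization of an approximate density functional gave the same topology [5], although a similar method finds no distinct glass phase for vortices [6]. Continuous and discontinuous glass lines also occur in mode-coupling theory [7], and in $p$-spin models with a field or with pinned spins [8]. Hard spheres have been solved with replicas in infinite dimensions, without pinning [9]. To our knowledge, the change from crystallization to a continuous glass transition has not been derived from the partition function of any fluid.

In this Letter we give such a derivation. We keep the random potential of TDF and choose a pair potential that admits a van der Waals (Kac) limit [10]. The liquid, the crystal and the glass then follow from one exact free energy. No closure, replica ansatz or numerical input is used.

Energies are in units of $k_BT$, and $E$ denotes an expectation. The potential $\Phi$ is a centered Gaussian field with
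$$E\,\Phi(\vec r)\Phi(\vec r\,')=\delta\,e^{-|\vec r-\vec r\,'|^2/\xi^2}.$$
We measure its strength by
$$D=\frac{\delta}{6\ln(1/\xi)},\qquad m=\min(1,D^{-1/2}).$$
The particles are spheres of diameter $a$. Outside the hard core they interact through
$$v(\vec r)=W_S(\vec r)K(\vec r)+\sqrt{2W_R(\vec r)}\,\cos(k|\vec r|)+\tfrac12W_R(\vec r),\tag{1}$$
$$W_R(\vec r)=R^{-3}\prod_{\alpha=1}^3\Big(1-\frac{|r_\alpha|}{R}\Big)_+,\qquad K(\vec r)=\kappa-u\sum_{G\in\mathcal G}e^{i\vec G\cdot\vec r}.$$
Here $\mathcal G$ consists of the twelve vectors $2\pi(\pm1,\pm1,0)$ and permutations, and $\kappa>12u>0$. The first term of (1) is a repulsion with a cubic modulation. The second is a Friedel-like oscillation, the usual source of frustration in spin glasses [11]. The third compensates the mean attraction that the second induces.

The pressure $p(\mu)$ is the limit of $L^{-3}E\ln Z_L$, where $Z_L$ is the grand partition function of a cube of side $L$ at activity $ze^\mu$. The constant $z(\xi,D)$, chosen below, only sets the origin of $\mu$. We take $L\to\infty$ first, then $\xi\to0$ at fixed $D$, then $k\to\infty$, and finally $a\to0$, $R\to\infty$, $S/R\to\infty$.

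Two functions enter the solution. The first describes crystalline order. Let $\langle\cdot\rangle$ be the average over the unit cell, and let $b$ range over real trigonometric polynomials with wave vectors in $\mathcal G$. Set
$$\Psi(n)=\max_b\Big\{\ln\langle e^b\rangle-\frac{\langle b^2\rangle}{2nu}\Big\},\qquad n_0=\frac1u\,\inf_{b\ne0}\frac{\langle b^2\rangle}{2\ln\langle e^b\rangle}.\tag{2}$$
A maximizer gives a density profile proportional to $e^b$. Any value $n_0>0$ can be obtained by a choice of $u$.

The second describes glassy order. Let $\zeta$ be a compactly supported probability measure on $[0,\infty)$, the Parisi order parameter, and write $\zeta(t)=\zeta([0,t])$. Let $f(t,h)$ solve
$$\partial_tf+\tfrac12\big(f''-f'+\zeta(t)f'^2\big)=0,\tag{3}$$
with $f=\phi(h)\equiv\ln(1+e^h)$ for $t$ beyond the support of $\zeta$. Primes on $f$ denote $h$-derivatives. For $m<1$ put
$$\nu(dh)=\frac{m\sin\pi m}{\pi}\,e^{-mh}dh,\qquad A(\zeta)=\int f(0,h)\,\nu(dh),\qquad B(\zeta)=\frac14\int q^2\,\zeta(dq),$$
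$$g(\rho)=\sup_\zeta\Big\{-\frac\rho m\ln A(\zeta)-B(\zeta)\Big\}.\tag{4}$$
For $m=1$ put $g=0$. The supremum has a unique maximizer, and we denote the width of its support by $\mathcal Q$. A uniform state is a liquid if $\mathcal Q=0$ (or $m=1$), and a glass if $\mathcal Q>0$.

Our results are the following.

**(i)** The pressure is $p(\mu)=\max_\rho\{\mu\rho-F(\rho)\}$, where
$$F(\rho)=\frac\rho m\Big(\ln\frac\rho m-1\Big)+\frac\kappa2\rho^2+g(\rho)-\frac\rho m\Psi(m\rho).\tag{5}$$

**(ii)** For $D>1$ there is a density $\rho_g$ such that $\mathcal Q=0$ and $g=(1-m)^2\rho^2/4$ for $\rho\le\rho_g$. For $\rho>\rho_g$, we have $\mathcal Q>0$ and $g$ is strictly larger than this expression. If $D\ge3/2$, then
$$\rho_g=\frac{6D^{3/2}}{D-1},\tag{6}$$
and $\mathcal Q\to0$ as $\rho\downarrow\rho_g$. If $1<D<3/2$, then $\rho_g$ is given by (15) below, it is smaller than (6), and $\mathcal Q$ jumps.

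**(iii)** Let $D_*\simeq2.76$ be the largest root of $10D^3-32D^2+11D+3$. Just above $\rho_g$, the support of $\zeta$ consists of two points if $1<D<D_*$. It is an interval if $D>D_*$.

**(iv)** For every $D$ the equilibrium state is uniform up to a density $\rho_f$. There it coexists with a crystal of density $\rho_s$, whose periods form a bcc lattice, and
$$\Big(1-\frac{6u}\kappa\Big)\frac{n_0}m\le\rho_f<\frac{n_0}m<\rho_s.\tag{7}$$

**(v)** Fix $u$ so that $6<n_0<18$. For all large enough $\kappa$ there is a threshold $D_c>3/2$ with the following property. For $D<D_c$, the compressed liquid crystallizes directly, by a first-order transition. For $D>D_c$, it first turns continuously into a stable glass at the density (6), and this glass crystallizes at $\rho_f>\rho_g$. Moreover,
$$D_c\to\frac{n_0}{n_0-6}\qquad(\kappa\to\infty).\tag{8}$$

Statement (v) is the scenario of TDF, with C at $D=D_c$. The point T lies at $D=3/2$, $\rho=9\sqrt6$, above the freezing line, as in their diagram. The line (6) is re-entrant, with its minimum $9\sqrt3$ at $D=3$. By (7), strong disorder raises the freezing density in proportion to $\sqrt D$. Statement (iii) shows that a one-step ansatz fails on most of the continuous line, including its whole re-entrant part.

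&nbsp;

We turn to the proofs, beginning with (i). The hard core bounds the interaction across a surface by a constant times its area, and boxes a distance $S$ apart do not interact. The infinite-volume pressure therefore exists and lies between $(L+S)^{-3}E\ln Z_L$ and $L^{-3}E\ln Z_L+C/L$, with $C$ independent of $\xi$ and $k$. The limits $\xi\to0$ and $k\to\infty$ may thus be taken in a fixed box.

The disorder enters only through the measure $\mathcal M=ze^{-\Phi}d\vec r$. We claim that, for a suitable $z$, it converges in law:
$$\mathcal M\to d\vec r\quad(D\le1),\qquad\mathcal M\to\sum_ie^{h_i}\delta_{\vec r_i}\quad(D>1).\tag{9}$$
The "wells" $(\vec r_i,h_i)$ form a Poisson process of intensity $d\vec r\,\nu(dh)$. This is a continuum version of the freezing of the random energy model [12].

To prove (9) for $D>0$, let $N=3\ln(1/\xi)$, so that $\delta=2DN$, and use $\xi$ as the unit of length. The field $\Phi$ is white noise convolved with a Gaussian kernel. Cut the kernel off smoothly at radius $N$. The error and its first two derivatives have variance $O(e^{-cN^2})$, so the error is uniformly negligible in the box.

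Divide the box into cubic cells of side $N^2$, separated by corridors of width $2N$. There are $N_c=e^{N+o(N)}$ cells per unit of the original volume, and their weights $Y=\int_{\rm cell}e^{-\Phi}$ are independent. For $x>0$,
$${\rm Prob}(\ln Y>xN)=e^{-Nx^2/4D+o(N)}.$$
The upper bound is Gaussian concentration, since $E\ln Y=O(\sqrt{N\ln N})$. The lower bound follows from Jensen's inequality on a small ball.

Now let $\Gamma$ be an independent standard Gumbel variable. Then
$$\psi(t)\equiv E\big[1-\exp(-e^{-t}Y)\big]={\rm Prob}(\ln Y+\Gamma>t).$$
Hence $\psi(\tau N)=e^{-NI(\tau)+o(N)}$, where $I=\tau^2/4D$ for $0<\tau\le2D$ and $I=\tau-D$ beyond.

We need to differentiate this estimate. Let $\Pi$ be the normal distribution function. We may write $\Gamma=-\ln(-\ln\Pi(x))$ with $x$ standard normal. This function is convex, because $-\ln\Pi$ is the tail integral of the log-concave function $\Pi'/\Pi$. Also $\ln Y$ is convex in the white noise. By Ehrhard's inequality [13], $\Pi^{-1}({\rm Prob}(X\le t))$ is concave in $t$ whenever $X$ is a convex function of Gaussian variables. So $\gamma=\Pi^{-1}(1-\psi)$ is concave.

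It follows that $N^{-1/2}\gamma(\tau N)$ tends to $\sqrt{2I(\tau)}$ together with its derivative. Thus, locally uniformly in $\tau>0$,
$$-(\ln\psi)'(\tau N)=(1+o(1))\,\gamma\gamma'\to I'(\tau).$$
At the point where $I=1$ we have $I'=m$. Defining $t_N$ by $N_c\psi(t_N)=1$, we obtain
$$N_c\,\psi(t_N-\ln s)\to s^m,\qquad N_c\,\psi(t_N+t)\le Ce^{-ct}\quad(t\ge0).\tag{10}$$
For $t$ above a large multiple of $N$, the second bound follows from $\psi(t)\le e^{-t}EY$.

By (10), the cell weights $e^{-t_N}Y$ have the limiting Laplace functional $\exp(-\int s(\vec r)^md\vec r)$. Up to a constant factor absorbed in $z$, this is the law in (9). The corridors are covered by $O(N_c)$ slabs, and a cell contains $\lfloor N/2\rfloor$ disjoint copies of such a slab. By concavity of $1-e^{-x}$, the corridors change the Laplace functional by $O(N_c\psi(t_N+\ln\lfloor N/2\rfloor))\to0$. This proves (9).

The partition function is a polynomial in $\mathcal M$ whose kernels are bounded and almost everywhere continuous. The tail bound in (10) makes $\ln Z_L$ uniformly integrable. Hence $E\ln Z_L$ converges to its value for the limit (9).

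Next let $k\to\infty$. For finitely many points with a joint density, the phases $\theta_{ij}=k|\vec r_i-\vec r_j|$ mod $2\pi$ become uniform, mutually independent, and independent of the positions. Indeed, a nontrivial integer combination of the distances is a nonconstant analytic function of distinct points, so the Riemann–Lebesgue lemma applies to it. Wells with very negative $h$ carry a small total weight and are negligible uniformly in $k$. For $m<1$ we are left with occupation numbers $\sigma_i\in\{0,1\}$ on the wells, and independent phases in (1). We treat this case first.

The phase average of each pair Boltzmann factor is at most $I_0(\sqrt{2W_R})e^{-W_R/2}\le1$, where $I_0$ is the modified Bessel function. By Jensen's inequality, deleting a set of wells lowers $E\ln Z$ by at most $E\sum\phi(h_i+\mu)$, summed over that set. This allows three simplifications, with the following errors in the pressure.

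- We keep only wells with $|h|\le H$. The error vanishes as $H\to\infty$, uniformly in $a,R,S$.
- We drop the hard core between distinct wells. Deleting the wells that it affects shows that the error is $O(a^3)$ at fixed $H$.
- We replace $\sqrt2\cos\theta_{ij}$ by standard Gaussians $x_{ij}$, one at a time. Third derivatives of $\ln Z$ in a coupling are bounded, so the error is $O(\int W_R^{3/2})=O(R^{-3/2})$.

The last two terms of (1) now read $\sum_{i<j}\sigma_i\sigma_j(\sqrt{w_{ij}}\,x_{ij}+w_{ij}/2)$, with $w_{ij}=W_R(\vec r_i-\vec r_j)$. We compare different kernels $w$ as in [14]. Gaussian integration by parts gives, whatever the other terms of the energy,
$$\frac{\partial}{\partial w_{ij}}E\ln Z=-\frac12E\langle q_iq_j\rangle_T,\tag{11}$$
where $q_i=\sigma_i\sigma_i'$ and $\langle\cdot\rangle_T$ is the thermal average over two copies. Increasing the quadratic form $\sum w_{ij}q_iq_j$ therefore lowers the pressure. We use two consequences, in both of which diagonal terms are negligible.

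(a) The kernel $W_R$ is the autocorrelation of the normalized indicator of a cube. Inside a cube of side $S$, the Cauchy–Schwarz inequality gives $\sum w_{ij}q_iq_j\ge(S+R)^{-3}(\sum q_i)^2$. So replacing $w$ by $S^{-3}$ within such cubes, and by $0$ between them, gives an asymptotic upper bound on the pressure.

(b) Take cubes of integer side $\ell$, with $1\ll\ell\ll R$. Averaging $W_R$ over pairs of cubes costs $O(\ell/R)$ and gives a symmetric nonnegative matrix with row sums at most $\ell^{-3}$. So replacing $w$ by $\ell^{-3}$ within these cubes, and by $0$ between them, gives an asymptotic lower bound.

When $K=0$, each cube is a Sherrington–Kirkpatrick (SK) lattice gas [15], for which we use the Parisi formula in the following form. Suppose that $w_{ij}=1/\Omega$, that the site fields are bounded, and that their counting measure divided by $\Omega$ tends to $\tilde\nu$. Then
$$\Omega^{-1}\ln Z\to\inf_\zeta\Big\{\int f(0,h)\,\tilde\nu(dh)+B(\zeta)\Big\}\quad\text{in mean.}$$
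This is Theorem 1.1 of [16], for vector spins with convex covariance and self-overlap correction, combined with Gaussian concentration. To apply it, round the fields and group the sites into blocks with the same list of fields. Each block is a vector spin, and the covariance is proportional to the squared trace of the overlap matrix.

Add a periodic field $\hat b=b_0+b/m$, with $b_0$ constant and $b$ as in (2). Shifting $h$ by $x$ multiplies $\nu$ by $e^{mx}$. Since $0\le f\le\phi$, we may let $H\to\infty$, and the pressure at $K=0$, $\mu=0$ becomes
$$p_0(\hat b)=P\big(e^{mb_0}\langle e^b\rangle\big),\qquad P(c)=\inf_\zeta\{cA(\zeta)+B(\zeta)\}.$$
The function $P$ is concave, while $P(e^{mb_0})$ is convex in $b_0$, being a limit of pressures. Hence $P$ is differentiable.

We now restore $K$. The first term of (1) is the average, over all translates of a grid of $S$-cubes, of the interaction $S^{-3}K$ restricted to pairs in the same cube. Convexity of $\ln Z$ and (a) bound $p$ from above by the pressure of one such cube.

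In that cube, let $y_G=S^{-3}\sum_i\sigma_ie^{i\vec G\cdot\vec r_i}$ for $G\in\mathcal G\cup\{0\}$. The energy density due to $K$ is asymptotically
$$\mathcal E(y)=\tfrac12\Big(\kappa y_0^2-u\sum_{G\in\mathcal G}|y_G|^2\Big).$$
Write $\hat b\cdot y=S^{-3}\sum_i\sigma_i\hat b(\vec r_i)$. For any $\hat b$, the configurations near a given $y$ weigh at most $\exp S^3[\mu y_0-\mathcal E(y)-\hat b\cdot y+p_0(\hat b)+\varepsilon]$. Choose $\hat b$ nearly optimal for each $y$, and cover the bounded range of $y$ by finitely many neighborhoods. This gives
$$p\le\sup_y\{\mu y_0-\mathcal E(y)-p_0^*(y)\},\tag{12}$$
where $p_0^*$ is the Legendre transform of $p_0$.

For the converse, use (b) and the Gibbs–Bogoliubov inequality. As trial state take the product of the Gibbs measures of the $\ell$-cubes in the field $\hat b$. The cubes are independent and identically distributed, so the mean energy density due to $K$ tends to $\mathcal E(y)$, where $y$ is the gradient of the pressure of one cube. By convexity, $y\to\nabla p_0(\hat b)$ as $\ell\to\infty$ and then $H\to\infty$. Thus $p$ is at least the expression in braces in (12), for every $y=\nabla p_0(\hat b)$.

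For $m=1$ the same two bounds hold with the ideal gas, $P(c)=c$. The phase-averaged Boltzmann factor of the last two terms of (1) lies between $e^{-CW_R^2}$ and $1$, and $\int W_R^2\to0$. In the upper bound we drop this factor and the hard core; large $y_0$ is excluded by the Poisson tail. In the lower bound we use independent Poisson gases in unit cubes, conditioned to keep a distance $a$ between particles and from the walls.

Finally, write $y=\rho\,(1,\eta)$, and let $J(\eta)$ be the Legendre transform of $\ln\langle e^b\rangle$. Optimizing over $b_0$ gives
$$p_0^*(y)=\frac\rho m\Big(\ln\frac\rho m-1\Big)+g(\rho)+\frac\rho mJ(\eta).$$
By convex duality,
$$\Psi(n)=\sup_\eta\Big\{\frac{nu}2\sum_{G\in\mathcal G}|\eta_G|^2-J(\eta)\Big\}.\tag{13}$$
The supremum is attained at the Fourier coefficients of $e^b/\langle e^b\rangle$, with $b$ a maximizer in (2). The optimal $y$ at each $\rho>0$ is therefore a gradient of $p_0$. The two bounds coincide, which proves (i).

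&nbsp;

We next analyze the glass transition. After subtracting $h/2$, rescaling, and shifting $f$ and $h$ by amounts affine in $\zeta$, equation (3) becomes the usual Parisi equation. We use two results of Auffinger and Chen [17].

- The solution is smooth in $h$, with $f''>0$, and its $h$-derivatives depend continuously on $\zeta$.
- The value $f(0,h)$ is jointly convex in $(\zeta,h)$, and strictly so between distinct measures.

The cascade representation $f=E\phi(h+\ln Y)$, with $EY=1$ [16], also gives $|\partial_h^jf|\le C_j\min(1,e^h)$ for $j\ge1$. This justifies all integrations against $\nu$ below.

Apply joint convexity to the two points $(\zeta_i,\,h-m^{-1}\ln A(\zeta_i))$, $i=1,2$, and integrate against $\nu$. The result says that $\ln A$ is strictly convex. The functional in (4) is therefore strictly concave.

Let $\beta_t$ be a Brownian motion, and let $dX_t=(\zeta(t)f'(t,X_t)-\frac12)\,dt+d\beta_t$ with $X_0=h$. Define
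$$[\chi]_t=\frac\rho{mA}\int E\,\chi(t,X_t)\,\nu(dh),\qquad V(q)=\int_0^q\big([f'^2]_t-t\big)\,dt.$$
The first variation of $f(0,h)$ is $\frac12\int\delta\zeta(t)\,Ef'(t,X_t)^2\,dt$. That of (4) is thus $\frac12\int V\,d(\delta\zeta)$. As in [18], $\zeta$ is optimal exactly when it is supported on the maxima of $V$.

The process $f'(t,X_t)$ is a martingale with values in $(0,1)$. Integration by parts gives $[f']_t=\rho$, so $V'(0)>0$ and $V'(t)<0$ for $t\ge\rho$. The maximizer among measures on $[0,T]$ is then supported in $(0,\rho)$, for every $T\ge\rho$. It follows that (4) has a unique maximizer. By compactness this maximizer is continuous in $(\rho,m)$, and $g$ is continuously differentiable.

Itô's formula gives, for any constant $x$,
$$\begin{gathered}V''=[f''^2]-1,\qquad V'''=[f'''^2]-2\zeta\,[f''^3],\\[2pt] \frac d{dt}\big([f'''^2]-2x[f''^3]\big)=[f''''^2]-6(\zeta+x)[f''f'''^2]+6x\zeta\,[f''^4].\end{gathered}\tag{14}$$

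Take for $\zeta$ the point mass at $q$, and set $n=m\rho$. Up to time $q$, the process $X$ is a Brownian motion with constant drift. It multiplies $\nu$ by the factor $A=e^{-m(1-m)q/2}$, so $[\,\cdot\,]_q$ is integration against $(\rho/m)\nu$. Beta integrals then give
$$[\phi'']_q=n,\qquad\frac{[\phi''^{\,j+1}]_q}{[\phi''^{\,j}]_q}=\frac{j^2-m^2}{2j(2j+1)}.$$
Since $\phi'^2=\phi'-\phi''$, the condition $V'(q)=0$ forces $q=(1-m)\rho$. Also $V''(q)=n(1-m^2)/6-1$.

After time $q$, the drift of $X$ is $\frac12\tanh(X/2)$. Its transition kernel over a time $s$ is the Brownian one multiplied by $e^{-s/8}\cosh(X_{q+s}/2)/\cosh(X_q/2)$. Furthermore,
$$\int\frac{\nu(dh)}{4\cosh\frac h2\cosh\frac{h+x}2}=\int\frac{\phi'(h+x)-\phi'(h)}{2\sinh(x/2)}\,\nu(dh)=\frac{m(e^{mx}-1)}{2\sinh(x/2)}.$$
Hence $[\phi'']_{q+s}=nM_m(s)$ and $V'(q+s)=n(1-M_m(s))-s$, where
$$M_m(s)=e^{-s/8}\,E\,\frac{\sinh(m\beta_s)}{2m\sinh(\beta_s/2)}.$$
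Here $M_m<1$ for $s>0$, since $-nM_m'=[f''^2]>0$. So $V(q+s)\le V(q)$ for all $s>0$ exactly when $n\le n_g$, with
$$n_g=m\rho_g=\inf_{s>0}\frac{s^2}{2\int_0^s(1-M_m(t))\,dt}.\tag{15}$$

Letting $s\to0$ shows that $n_g\le6/(1-m^2)$. For $n\le n_g$ we thus have $V''(q)\le0$. By (14), $V''$ is strictly increasing on $[0,q]$, so $V<V(q)$ to the left of $q$. The point mass is therefore optimal exactly when $n\le n_g$, and its value in (4) is $(1-m)^2\rho^2/4$. Since $M_m$ increases with $m$, the threshold $n_g$ is nondecreasing in $m$.

The order of the transition is decided by the shape of $M_m$. For $m<1/2$, the function $\sinh(mx)/\sinh(x/2)$ has the positive Fourier transform
$$\frac{2\pi\sin2\pi m}{\cosh2\pi\omega+\cos2\pi m}.$$
So $M_m$ is a positive mixture of the exponentials $e^{-(1/8+\omega^2/2)s}$, and $M_m''>0$. For $m=1/2$ we have $M_m=e^{-s/8}$. For $m>1/2$, the addition formula for $\sinh$ gives
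$$mM_m(s)=e^{-m(1-m)s/2}-(1-m)M_{1-m}(s).$$
Because $m(1-m)/2<1/8$, the function $e^{m(1-m)s/2}M_m''(s)$ increases strictly to a positive limit. Finally, (14) and $\phi'''^2=\phi''^2(1-4\phi'')$ give
$$M_m''(0)=\frac{(1-m^2)(2-3m^2)}{60}.\tag{16}$$

If $m^2\le2/3$, then $M_m$ is strictly convex. Hence $n_g=6/(1-m^2)$, which is (6), and $q$ is the only maximum of $V$ at $n=n_g$. As $n\downarrow n_g$, the function $V$ converges uniformly on compact sets, so the support of $\zeta$ shrinks to $q$.

If $m^2>2/3$, then $M_m$ is first concave and then convex. The infimum (15) is smaller than $6/(1-m^2)$ and is attained at some $s_*>0$. At $n=n_g$, both $q$ and $q+s_*$ maximize $V$, so $V''$ has two zeros between them. It can have no others. These are therefore the only maxima, and $V''<0$ at both. Just above $n_g$, the support has at most one point near each of them, and it is not a single point. Thus $\zeta$ has two atoms and $\mathcal Q\to s_*$.

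This proves (ii), and (iii) for $D<3/2$. On the discontinuous line $18\le n_g<6/(1-m^2)$, so this line does end at T. TDF could infer the corresponding fact only indirectly.

For the rest of (iii), let $D\ge3/2$ and take $n$ just above $n_g$. We count zeros of the derivatives of $V$, in the spirit of recent work on the SK model [19]. Let $\mathcal I$ be the smallest interval containing the support. On $\mathcal I$, all brackets are uniformly close to their values for the point mass. In particular,
$$\Lambda(t)\equiv\frac{[f'''^2]}{2[f''^3]}\to\lambda=\frac{2(1+m^2)}{4-m^2}\in\big(\tfrac12,1\big].$$
Set $x=\zeta=\lambda$ in the last expression of (14), divide by $[f''^3]$, and use $\phi''''=\phi''(1-6\phi'')$. The limit is
$$\Sigma=-8-10\lambda+\frac{9-m^2}{7}\,(6+8\lambda+\lambda^2)=\frac{5\lambda^3-10\lambda^2-6\lambda+8}{7(2+\lambda)}.$$
Substituting $\lambda=2(D+1)/(4D-1)$ shows that $\Sigma$ has the sign of $10D^3-32D^2+11D+3$. For $D\ge3/2$ this is the sign of $D-D_*$.

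Suppose that $\Sigma>0$ and that the support has a gap. At both ends of the gap $V$ takes its maximal value, with $V'=0$ and $V''\le0$. By Rolle's theorem $V'''$ vanishes inside, so the constant value of $\zeta$ on the gap is close to $\lambda$. Then $V''''>0$ on the gap, by (14). So $V''$ is strictly convex there, and hence negative. This contradicts $V'=0$ at both ends, and the support is an interval.

Suppose instead that $\Sigma<0$. By (14), $\Lambda'<0$ wherever $\Lambda-\zeta$ is small, and $\zeta$ is nondecreasing. So $V'''=2[f''^3](\Lambda-\zeta)$ changes sign at most once on $\mathcal I$ and vanishes at no more than one point. Then $V''$ has at most two zeros on $\mathcal I$, whereas three support points would require four. This proves (iii).

&nbsp;

We now consider freezing. The ratio defining $un_0$ in (2) tends to $1$ as $b\to0$ and diverges as $b\to\infty$. For $b=\varepsilon\sum_Ge^{i\vec G\cdot\vec r}$, the cubic invariant [20] is $\langle b^3\rangle=48\varepsilon^3$, so the ratio takes values below $1$. Its infimum is therefore positive and attained at some $b\ne0$.

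It follows that $b=0$ is the only maximizer in (2) for $n<n_0$, that $\Psi(n_0)=0$, and that $\Psi'(n_0+)>0$. By (13), $\Psi$ is convex with slope at most $6u$.

Every nonzero maximizer is a 3d crystal. To see this, write $\mathcal G=\{\vec t_i-\vec t_j\}$, where $\vec t_1,\dots,\vec t_4$ are the vertices of a regular tetrahedron. Then $b=\sum_{i\ne j}b_{ij}e^{i(\vartheta_i-\vartheta_j)}$, and $\langle\cdot\rangle$ is an average over four independent angles. Join $i$ and $j$ when $b_{ij}\neq0$.

Suppose that vertex 4 is isolated and vertex 1 is not. Give vertex 4 a copy of the edges of vertex 1, and divide both sets of amplitudes by $\sqrt2$. This preserves $\langle b^2\rangle$. In $\langle e^b\rangle$ it replaces a factor $I_0(x)$ by $I_0(x/\sqrt2)^2$, which is larger for $x\neq0$, by comparison of Taylor coefficients. So $b$ was not optimal. Two disjoint edges give the same value as two adjacent ones, which leave a vertex isolated. The graph of a maximizer is therefore connected. Its wave vectors generate the whole reciprocal lattice, and the periods of $e^b$ form exactly a bcc lattice.

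By (i), the free energy is the convex envelope of $F$. Up to a term linear in $n=m\rho$,
$$m^2F=U(n)+\hat g(n,m)-n\Psi(n),\qquad U(n)=n\ln n+\Big(\kappa+\frac{(1-m)^2}2\Big)\frac{n^2}2,$$
where $\hat g=m^2g-(1-m)^2n^2/4\ge0$. Since $g$ is convex, the uniform branch $U+\hat g$ is convex with curvature at least $\kappa$. It is also differentiable, with slope $-\infty$ at $n=0$.

The term $-n\Psi$ vanishes up to $n_0$ and has a concave kink there, and $F$ is superlinear. The envelope therefore follows the uniform branch up to some $n_f=m\rho_f<n_0$. It then follows a common tangent up to a point $m\rho_s>n_0$.

To bound $n_f$, put $n_1=(1-6u/\kappa)n_0$. For $n\ge n_0$,
$$\frac\kappa2(n-n_1)^2\ge6un(n-n_0)\ge n\Psi(n).$$
The tangent at $n_1$ thus lies below $m^2F$, and $n_f\ge n_1$. This proves (iv).

It remains to compare $n_f$ with $n_g$. For $D\le1$ there is no glass. For $D>1$, freezing comes first if $n_g\ge n_0$, and the glass comes first if $n_g<n_1$. Since $n_g$ is monotone and $6<n_0<18$, this leaves a window of values of $m$ on the continuous line. As $\kappa\to\infty$, the window shrinks to the solution of $6/(1-m^2)=n_0$, which is (8).

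We show that the two lines cross only once in this window. Let
$$\Delta(n,m)=U(n)-U(n_g)-U'(n_g)(n-n_g)+\hat g(n,m)-n\Psi(n)$$
be the height of $m^2F$ above the tangent to the uniform branch at $n_g$. Then $\Delta_0(m)=\min_{n\ge n_0}\Delta(n,m)$ is continuous and has the sign of $n_f-n_g$.

At a zero of $\Delta_0$, every minimizer $n$ satisfies $\kappa(n-n_g)^2/2\le6un(n-n_0)$, so $n-n_g=O(1/\kappa)$. The function $\hat g$ is nonnegative, continuously differentiable, independent of $\kappa$, and zero on the glass line. Its gradient at $(n,m)$ is therefore $o(1)$ as $\kappa\to\infty$. Minimality in $n$ now gives
$$\kappa(n-n_g)\ge n_0\Psi'(n_0+)-o(1).$$
Consequently, for large $\kappa$,
$$\partial_m\Delta=-U''(n_g)\,(n-n_g)\,\frac{dn_g}{dm}+o(1)<0.$$
Both one-sided derivatives of $\Delta_0$ are thus negative at each of its zeros. It has exactly one zero, and (v) is proved.

&nbsp;

In summary, we have computed the quenched pressure of a 3d fluid in a Gaussian pinning potential, and proved that its phase diagram has the structure proposed by TDF. Freezing moves to higher density at strong disorder, and above a sharp threshold it is pre-empted by a continuous glass transition. The tricritical point, the re-entrance and a further point where one-step RSB turns into full RSB are all located exactly.

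These results concern the long-range, cubically symmetric potential (1), and its glass exists only for $D>1$. For hard spheres alone, only (9) carries over. It shows that, as $\xi\to0$, disorder with $D\le1$ merely shifts their chemical potential. At finite interaction range, pinning is expected to destroy strict periodicity [21], and our proofs do not decide whether the glass transition survives there.
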